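\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{AngleHypothesis}{Angle Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}[1]{\|#1\|_{\mathrm{tr}}}

\begin{document}

\title{Scalar curvature rigidity of unbounded convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a convex polyhedron satisfies dihedral rigidity in the class of complete metrics if and only if its recession cone has dimension at most $1$. If this dimension is $2$, scalar curvature obeys a quadratic decay estimate with a sharp constant. If it is at least $3$, scalar curvature can be uniformly positive. The rigidity theorem and the decay estimate hold for proper maps of non-zero degree, with no spin assumption and no asymptotic condition on the metric.
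\end{abstract}
\maketitle

\section{Introduction}

Fix a dimension $n \geq 3$. By a convex polyhedron we mean a set $\Omega \subset \R^n$ which has non-empty interior and is cut out by finitely many linear inequalities. It need not be bounded. After a translation, $\Omega = \bigcap_{i \in I} \{u_i \leq 0\}$, where $u_i(x) = \langle N_i,x \rangle - c_i$ with $|N_i|=1$ and $c_i>0$, and none of the inequalities is redundant. The recession cone of $\Omega$ is
\[\mathcal{C} = \{v \in \R^n: \langle N_i,v \rangle \leq 0 \text{ for all } i \in I\},\]
and we put $d = \dim \mathcal{C}$. Thus $d=0$ for compact polytopes. The polyhedra with $d=1$ are the infinite prisms over compact polytopes, and the polyhedra which agree with half of such a prism outside a bounded set.

Consider a Riemannian metric $g$ on a neighborhood of $\Omega$. We write $R$ for its scalar curvature, $\nu_i$ for the outward unit normal of the face $\Omega \cap \{u_i=0\}$, and $r$ for the intrinsic distance in $(\Omega,g)$ from a base point. The next condition says that the interior dihedral angles of $g$ do not exceed the Euclidean ones.

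\begin{AngleHypothesis}
Along each face $\Omega \cap \{u_i=u_j=0\}$ of codimension $2$, we have $\langle \nu_i,\nu_j \rangle \leq \langle N_i,N_j \rangle$.
\end{AngleHypothesis}

We call $g$ \emph{admissible} if $(\Omega,g)$ is complete as a length space, its faces have nonnegative mean curvature, and the Angle Hypothesis holds.

\begin{theorem}
\label{main}
Let $\Omega \subset \R^n$ be a convex polyhedron whose recession cone has dimension $d$.
\begin{itemize}
\item[(i)] If $d \leq 1$, then every admissible metric with $R \geq 0$ is flat, has totally geodesic faces, and has the Euclidean dihedral angles.
\item[(ii)] If $d=2$, then every admissible metric satisfies
\[\liminf_{r \to \infty} r^2 R \leq \frac{n-1}{n}.\]
Moreover, there is an admissible metric with $R>0$ everywhere and $r^2 R \to \frac{n-1}{n}$ as $r \to \infty$.
\item[(iii)] If $d \geq 3$, then there is an admissible metric with $R \geq 1$.
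\end{itemize}
\end{theorem}

The metrics that we construct in (ii) and (iii) satisfy Brendle's Matching Angle Hypothesis \cite{Brendle}: we have $\langle \nu_i,\nu_j \rangle = \langle N_i,N_j \rangle$ wherever two faces meet. So the range $d \leq 1$ is optimal even under that stronger hypothesis. Part (i) is also false for polyhedra with infinitely many faces (Remark \ref{infinite}).

The two obstructions do not depend on the topology of the domain. The polyhedral manifolds in the next statement are defined in Section \ref{spectral}. They are oriented, but need not be spin.

\begin{theorem}
\label{general}
Let $(M,g)$ be a connected, complete polyhedral manifold of dimension $n$, whose faces $\Sigma_j$ have nonnegative mean curvature. Let $f: M \to \Omega$ be a proper continuous map of non-zero degree which sends each $\Sigma_j$ into a hyperplane $\{u_{i(j)}=0\}$. Assume that $\langle \nu_j,\nu_k \rangle \leq \langle N_{i(j)},N_{i(k)} \rangle$ at each point which lies on exactly two faces $\Sigma_j,\Sigma_k$.
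\begin{itemize}
\item[(i)] If $d \leq 1$ and $R \geq 0$, then $(M,g)$ is isometric to a Euclidean polyhedron of the form $\bigcap_{i \in I} \{\langle N_i,x \rangle \leq c_i'\}$. At points which lie on a single face $\Sigma_j$, the isometry sends $\nu_j$ to $N_{i(j)}$.
\item[(ii)] If $d=2$, then $\liminf_{r \to \infty} r^2 R \leq \frac{n-1}{n}$.
\end{itemize}
\end{theorem}

The case $d=0$ is Gromov's dihedral rigidity conjecture \cite{Gromov1},\cite{Gromov3}. Li \cite{Li1},\cite{Li2} treated several classes of polytopes by variational methods, and Wang, Xie, and Yu \cite{WXY},\cite{WXY3} developed an index theory for the spin case. Brendle \cite{Brendle} proved the conjecture under the Matching Angle Hypothesis by smoothing the polytope. His method was extended to acute angles by Brendle and Wang \cite{Brendle-Wang}, and to all compact polytopes by Bi \cite{Bi}. Wang and Xie \cite{Wang-Xie} then removed the spin assumption, using a comparison theorem of Wang, Wang, Xie, and Zhu \cite{WWXZ}. Up to differences in the definitions, the case $d=0$ of Theorem \ref{general} is Theorem 1.3 in \cite{Wang-Xie}. All these dihedral rigidity theorems concern compact polyhedra. They cannot be applied to a truncation of an unbounded one, since nothing is known about the curvature and the angles of the new face.

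Theorem \ref{main} has a classical counterpart for the manifolds $T^{n-d} \times \R^d$; see Gromov and Lawson \cite{Gromov-Lawson} and Rosenberg and Stolz \cite{Rosenberg-Stolz}. Quadratic decay on $T^{n-2} \times \R^2$ was studied by Gromov \cite{Gromov2}. For manifolds without boundary, the threshold $\frac{n-1}{n}$ appears in work of Chen \cite{Chen}; see also \cite{Wang-Zhu}.

We now describe the proof. It rests on a spectral inequality which involves an arbitrary potential $h: M \to \R^n$ (Proposition \ref{potential}). We deduce it from the case $h=0$ by passing to a bundle of thin $k$-dimensional balls over $M$, with $k$ large. This gives the sharp coefficient of $|h|^2$, which the rigidity argument needs. Three kinds of potentials then enter. A potential which blows up far away localizes the inequality. Small potentials with compact support, together with the Hahn-Banach theorem, produce divergence-free vector fields of length at most $1$. Constant potentials force these fields to be gradients of length exactly $1$, and flatness follows. For $d=2$, we unroll the end of $\Omega$ into a prism and apply the spectral inequality to a conformal metric. For $d \geq 3$, we lift $\Omega$ to a convex hypersurface with a cylindrical end, and then correct the angles and the mean curvature.

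Several ingredients are borrowed. Potentials which blow up come from the theory of $\mu$-bubbles and Callias operators \cite{Gromov3},\cite{Zhu},\cite{Cecchini-Zeidler}, and boundary terms like ours occur in the spinorial arguments of \cite{BBCH},\cite{Chai-Wan}. Stabilization by extra factors is a recurring device in \cite{Gromov3}. The Hahn-Banach step is a form of the max-flow min-cut principle \cite{Strang}. The smoothing of corners is adapted from \cite{Bi},\cite{Wang-Xie}, and is proved in the appendix. Apart from standard facts, the only result used without proof is Theorem \ref{WWXZ} below.

\section{A spectral inequality with a vector-valued potential}

\label{spectral}

\begin{definition}
A \emph{polyhedral manifold} is a subset $M = \bigcap_{j \in J} \{w_j \leq 0\}$ of an oriented manifold without boundary. Here the $w_j$ are countably many smooth functions, and locally all but finitely many are negative. For each $x \in M$, we put $J(x) = \{j: w_j(x)=0\}$ and require the following:
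\begin{itemize}
\item There is a vector $Y$ at $x$ with $dw_j(Y)>0$ for all $j \in J(x)$.
\item Any three or fewer of the covectors $dw_j$, $j \in J(x)$, are linearly independent at $x$.
\end{itemize}
The faces are the sets $\Sigma_j = M \cap \{w_j=0\}$. A boundary point $x$ is a regular point, an edge point, or a corner point according as $J(x)$ has one, two, or more elements.
\end{definition}

Such an $M$ is a Lipschitz domain, and the regular points are dense and of full measure in $\partial M$. Open subsets and covering spaces of $M$ are again polyhedral manifolds. So is $\Omega$ itself, because a relation among two or three normals at a point would make one inequality redundant. Metrics and maps are called smooth if they extend smoothly to a neighborhood. Mean curvature is denoted by $H$, and is positive for the boundary of a Euclidean ball. The sum of the singular values of a linear map $L$ is denoted by $\tn{L}$.

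\begin{definition}
Let $(M,g)$ be a polyhedral manifold of dimension $n$. A \emph{labelling} is a collection $\eta$ of smooth maps $\eta_j: \Sigma_j \to S^{n-1}$ such that $\langle \nu_j,\nu_k \rangle \leq \langle \eta_j,\eta_k \rangle$ at each edge point in $\Sigma_j \cap \Sigma_k$. It is \emph{essential} if there is a continuous map $\xi: M \to \R^n$ such that $\langle \xi,\eta_j \rangle > 0$ on each $\Sigma_j$, the set $\xi^{-1}(0)$ is compact, and the degree of $\xi$ over $0$ is non-zero.
\end{definition}

Given a labelling and a smooth map $h: M \to \R^n$, we define
\begin{align*}
\mathcal{Q}_h(F) &= \int_M \big ( 4 \, |\nabla F|^2 + (R + |h|^2 - 2 \tn{dh}) \, F^2 \big ) \\
&\quad + 2 \int_{\partial M} (H - \tn{d\eta} + \langle h,\eta \rangle) \, F^2
\end{align*}
for $F \in H^1(M)$ with compact support.

We recall two standard facts about a form $\int_M (c \, |\nabla F|^2 + aF^2) + 2\int_{\partial M} bF^2$, where $M$ is compact, $c>0$, and $a,b$ are bounded. First, if the form is positive definite, then it is coercive on $H^1(M)$. Second, if in addition $M$ is connected, $\partial M$ is smooth, and $a,b$ are continuous, then there is a smooth function $u>0$ with
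\begin{equation}
\label{supersolution}
-c \, \Delta u + au > 0 \text{ on } M, \qquad c \, \partial_\nu u + 2bu > 0 \text{ on } \partial M.
\end{equation}
To find $u$, one replaces $a,b$ by slightly smaller smooth functions and takes the first Robin eigenfunction.

We will use the compact case of Theorem 2.1 in \cite{WWXZ}.

\begin{theorem}[Wang, Wang, Xie, Zhu]
\label{WWXZ}
Let $(M,g)$ be a compact, connected, oriented manifold of dimension $n \geq 3$ with smooth boundary, and let $\eta: \partial M \to S^{n-1}$ be smooth. If $R>0$ on $M$ and $H > \tn{d\eta}$ on $\partial M$, then $\eta$ has degree $0$.
\end{theorem}

Theorem \ref{main} needs this result only for spin manifolds, where Dirac operator methods apply (cf. \cite{Lott} and \cite{Brendle}, Section 2).

\begin{lemma}
\label{no.potential}
On a compact polyhedral manifold with an essential labelling, $\mathcal{Q}_0$ is not positive definite.
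\end{lemma}

\begin{proof}
Suppose that it is. By Proposition \ref{smoothing}, we may assume that $\partial M$ is smooth and $\deg \eta \neq 0$. Passing to a component, we may assume that $M$ is connected. The form stays positive definite if we replace the coefficient $4$ by $c = \frac{4(n-1)}{n-2}$. If $u$ is as in (\ref{supersolution}), then the metric $u^{\frac{4}{n-2}} g$ contradicts Theorem \ref{WWXZ}.
\end{proof}

\begin{proposition}
\label{potential}
On a compact polyhedral manifold with an essential labelling, $\mathcal{Q}_h$ is not positive definite for any smooth map $h$.
\end{proposition}

\begin{proof}
Suppose that $\mathcal{Q}_h$ is positive definite. As before, we may assume that $M$ is connected, $\partial M$ is smooth, and $\deg \eta \neq 0$. Writing $u = e^{-\phi/2}$ in (\ref{supersolution}), we find a smooth function $\phi$ and a constant $\varepsilon>0$ such that
\begin{align}
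\label{interior}
R + |h|^2 - 2\tn{dh} + 2\Delta \phi - |\nabla \phi|^2 &\geq 2\varepsilon \quad \text{on } M, \\
\label{boundary}
H - \tn{d\eta} + \langle h,\eta \rangle - \partial_\nu \phi &\geq 2\varepsilon \quad \text{on } \partial M.
\end{align}
Choose a smooth function $v$ on $M$ with $\partial_\nu v = \langle h,\eta \rangle - \varepsilon$, and then an integer $k \geq 2$ such that $k^{-1} (|h|+|\nabla v|)^2 \leq \frac{\varepsilon}{2}$. For small $\delta>0$, put $\varrho = \delta e^{-v/k}$ and
\[\hat{M} = \{(x,y) \in M \times \R^k: |y| \leq \varrho(x)\}.\]
We give $\hat{M}$ the product metric. It is a polyhedral manifold with two faces, $\hat{\Sigma}_1 = \{x \in \partial M\}$ and $\hat{\Sigma}_2 = \{|y| = \varrho\}$. Let $\theta = y/|y|$. The first face has normal $\hat{\nu}_1 = (\nu,0)$, and we give it the label $\hat{\eta}_1 = (\eta,0)$. The normal and the label of the second face are
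\[\hat{\nu}_2 = \frac{(k^{-1} \varrho \, \nabla v,\theta)}{\sqrt{1+k^{-2} \varrho^2 |\nabla v|^2}}, \qquad \hat{\eta}_2 = \frac{(k^{-1} \varrho \, h,\theta)}{\sqrt{1+k^{-2} \varrho^2 |h|^2}}.\]
Along the edge, $\langle \hat{\eta}_1,\hat{\eta}_2 \rangle - \langle \hat{\nu}_1,\hat{\nu}_2 \rangle = k^{-1} \varepsilon \varrho + O(\delta^3)$. Hence $\hat{\eta}$ is a labelling for small $\delta$. If $\xi: M \to \R^n$ extends $\eta$, then the map $(\xi,y/\varrho)$ shows that $\hat{\eta}$ is essential for small $\delta$.

Taking the divergence of $\hat{\nu}_2$, we find that $\hat{\Sigma}_2$ has mean curvature
\[\hat{H}_2 = \frac{k-1}{\varrho} + \frac{\varrho}{2k} \Big ( 2\Delta v - \frac{k+1}{k} \, |\nabla v|^2 \Big ) + O(\delta^3).\]
Since $\tn{d\theta} \leq (k-1)/\varrho$ on $\hat{\Sigma}_2$, we also have
\begin{align*}
\tn{d\hat{\eta}_2} &\leq \frac{\tn{d\theta} + k^{-1} \tn{d(\varrho h)}}{\sqrt{1+k^{-2} \varrho^2 |h|^2}} \\
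&\leq \frac{k-1}{\varrho} + \frac{\varrho}{2k} \Big ( 2\tn{dh} - \frac{k-1}{k} \, |h|^2 + \frac{2}{k} \, |h| \, |\nabla v| \Big ) + O(\delta^3).
\end{align*}
By our choice of $k$, it follows that
\begin{equation}
\label{lateral}
\hat{H}_2 - \tn{d\hat{\eta}_2} \geq \frac{\varrho}{2k} \Big ( |h|^2 - 2\tn{dh} + 2\Delta v - |\nabla v|^2 - \frac{\varepsilon}{2} \Big ) + O(\delta^3).
\end{equation}

Now define
\[\beta = \varepsilon - R - 2\Delta(\phi-v) + |\nabla(\phi-v)|^2, \qquad \hat{\phi} = \phi - v + \frac{\beta \, |y|^2}{4k}.\]
On $\hat{M}$, we have $R + 2\Delta \hat{\phi} - |\nabla \hat{\phi}|^2 = \varepsilon + O(\delta^2)$. On $\hat{\Sigma}_1$, the inequality (\ref{boundary}) gives $\hat{H}_1 - \tn{d\hat{\eta}_1} - \partial_{\hat{\nu}_1} \hat{\phi} \geq \varepsilon + O(\delta^2)$. On $\hat{\Sigma}_2$, we have
\[\partial_{\hat{\nu}_2} \hat{\phi} = \frac{\varrho}{2k} \, \big ( \beta + 2 \langle \nabla v,\nabla(\phi-v) \rangle \big ) + O(\delta^3).\]
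Subtracting this from (\ref{lateral}) and using (\ref{interior}), we obtain
\[\hat{H}_2 - \tn{d\hat{\eta}_2} - \partial_{\hat{\nu}_2} \hat{\phi} \geq \frac{\varepsilon \varrho}{4k} + O(\delta^3).\]
After an integration by parts, the form $\mathcal{Q}_0$ of $(\hat{M},\hat{\eta})$ reads
\begin{align*}
\mathcal{Q}_0(F) &= \int_{\hat{M}} \big ( |2\nabla F + F \nabla \hat{\phi}|^2 + (R + 2\Delta \hat{\phi} - |\nabla \hat{\phi}|^2) \, F^2 \big ) \\
&\quad + 2\int_{\partial \hat{M}} (\hat{H} - \tn{d\hat{\eta}} - \partial_{\hat{\nu}} \hat{\phi}) \, F^2.
\end{align*}
For small $\delta$, this is positive definite, contrary to Lemma \ref{no.potential} in dimension $n+k$.
\end{proof}

We next pass to non-compact manifolds.

\begin{lemma}
\label{cut}
Let $M$ be a polyhedral manifold, and let $\rho \geq 0$ be a smooth proper function on the ambient manifold. For almost every $T$, the set $M \cap \{\rho \leq T\}$ is a compact polyhedral manifold.
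\end{lemma}

\begin{proof}
For each finite set $J' \subset J$, apply Sard's theorem to the function $(x,\mu) \mapsto \rho(x) + \sum_{j \in J'} \mu_j w_j(x)$, where $\mu \in \R^{J'}$. Let $T$ be a regular value of all these functions. At a point $x \in M$ with $\rho(x)=T$, the covector $d\rho$ is then not in the span of the $dw_j$, $j \in J(x)$. Both conditions in the definition follow.
\end{proof}

\begin{proposition}
\label{localized}
Let $(M,g)$ be a polyhedral manifold with an essential labelling by locally constant maps $\eta_j$, and let $\xi$ be an associated map. Let $B \subset M$ be compact, and let $p: M \setminus B \to S^{n-1}$ be a smooth map with $\langle p,\xi \rangle > 0$ on $M \setminus B$ and $\langle p,\eta_j \rangle = 0$ on $\Sigma_j \setminus B$. Suppose that $a,b$ are locally bounded measurable functions and $h_l: M \to \R^n$ is a sequence of smooth maps with the following properties:
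\begin{itemize}
\item $R + |h_l|^2 - 2\tn{dh_l} \geq a$ on $M$, and $H + \langle h_l,\eta \rangle \geq b$ at the regular points of $\partial M$.
\item $\langle h_l,p \rangle \to \infty$ and $|h_l|^2 - 2\tn{dh_l} \to \infty$ locally uniformly on $M \setminus B$.
\end{itemize}
Then there is a non-zero function $F \in H^1(M)$, supported in $B$, such that
\[\int_M (4 \, |\nabla F|^2 + aF^2) + 2\int_{\partial M} bF^2 \leq 0.\]
\end{proposition}

\begin{proof}
Let $D = M \cap \{\rho \leq T\}$ be as in Lemma \ref{cut}, with $T > \max_B \rho$. Choose a smooth function $\vartheta$ of $\rho$, with values in $[0,\frac{\pi}{2}]$, which vanishes near $B$ and equals $\frac{\pi}{2}$ near $\{\rho=T\}$. We label the new face of $D$ by $p$, and the old faces by
\[\eta_j' = \cos \vartheta \, \eta_j + \sin \vartheta \, p.\]
On an old edge, $\langle \eta_j',\eta_k' \rangle = \cos^2 \vartheta \, \langle \eta_j,\eta_k \rangle + \sin^2 \vartheta \geq \langle \eta_j,\eta_k \rangle$. On a new edge, the two labels agree. Thus $\eta'$ is a labelling, and $\xi$ shows that it is essential.

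On the new face, the boundary integrand of $\mathcal{Q}_{h_l}$ is positive for large $l$. On the old faces, we have $\tn{d\eta'} \leq |\nabla \vartheta| + C \sin \vartheta$. Since $1-\cos \vartheta \leq \sin \vartheta$, this gives
\[H - \tn{d\eta'} + \langle h_l,\eta' \rangle \geq b - |\nabla \vartheta| + (\langle h_l,p \rangle - C) \sin \vartheta.\]
The gradient of $\vartheta$ vanishes wherever $\vartheta$ does. By compactness, the right hand side is at least $b - o(1)$, uniformly as $l \to \infty$.

Proposition \ref{potential} provides functions $F_l$ with $\int_D F_l^2 = 1$ and $\mathcal{Q}_{h_l}(F_l) \leq 0$ on $(D,\eta')$. By the trace inequality, they are bounded in $H^1(D)$. A subsequence converges to a function $F \neq 0$, weakly in $H^1(D)$ and strongly in $L^2(D)$ and $L^2(\partial D)$. The interior coefficient of $\mathcal{Q}_{h_l}$ is bounded below and tends to infinity off $B$, so $F$ vanishes off $B$. The asserted inequality follows by lower semicontinuity.
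\end{proof}

Our potentials will be built from two elementary constructions.

First, let $\psi$ be a smooth nondecreasing function on an open interval, which blows up at each finite endpoint. Its \emph{truncations} are the functions $\psi_l = \psi \circ \beta_l$ on $\R$. Here $\beta_l$ is a smooth map into the interval with $0 \leq \beta_l' \leq 1$. It is the identity at points of the interval which have distance at least $1/l$ from the endpoints, and it is locally constant outside the interval. Thus $0 \leq \psi_l' \leq \psi' \circ \beta_l$. Outside the interval, $\psi_l'=0$ and $|\psi_l| \to \infty$.

Second, let $(M,g)$ be connected and complete, so that the distance function $r$ is proper. For each $\varepsilon \in (0,1)$, there is a smooth function $\rho$ on $M$ with
\begin{equation}
\label{distance}
|\nabla \rho| \leq 1, \qquad |\rho - (1-\varepsilon) r| \leq 1.
\end{equation}
It is obtained by mollifying $(1-\varepsilon)r$ in charts, after a small inward translation near the boundary, and using a partition of unity.

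\section{Proof of the rigidity theorem}

In this section, we prove Theorem \ref{general} (i), and we assume its hypotheses throughout. The constant maps $\eta_j = N_{i(j)}$ form a labelling of $M$. It is essential, with $\xi = f$, since $\langle f,\eta_j \rangle = c_{i(j)} > 0$ on $\Sigma_j$. By Lemma \ref{cut}, $M$ is exhausted by compact, connected Lipschitz domains.

\begin{proposition}
\label{almost.null}
Let $h: M \to \R^n$ be either a smooth map with compact support, or a constant vector with $\langle h,v \rangle \geq 0$ for all $v \in \mathcal{C}$. Then there is a compact set $A \subset M$ such that, for each $\varepsilon>0$, some compactly supported $F \in H^1(M)$ satisfies
\[\mathcal{Q}_h(F) < \varepsilon \int_A F^2.\]
In the first case, $A$ contains the support of $h$ and depends only on this support.
\end{proposition}

\begin{proof}
If $d=0$, take $A=M$ and use Proposition \ref{potential}. Let $d=1$, and let $E \in \mathcal{C}$ be a unit vector. By the Minkowski-Weyl theorem, $\Omega$ is the sum of a compact set and $\mathcal{C}$. Moreover, the face $\Omega \cap \{u_i=0\}$ is compact unless $N_i \perp E$.

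Take $\rho$ as in (\ref{distance}), and subtract a large constant. Since $f$ is proper, we can arrange that the following hold on $\{\rho \geq 0\}$: the function $\langle f,E \rangle$ has no zeros, the locally constant vector $p = \operatorname{sign} \langle f,E \rangle \, E$ lies in $\mathcal{C}$, and all labels are orthogonal to $E$. In the first case, we also arrange that $h=0$ there. In both cases, $\langle h,p \rangle \geq 0$.

Fix a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,\frac{1}{2}]$ and $\zeta=1$ on $[1,\infty)$. For $L \geq 2$, let $\psi(t) = 4\zeta(t)/(L-t)$ on $(-\infty,L)$. Then $\psi' = \frac{1}{4} \psi^2$ on $[1,L)$. Hence the truncations satisfy
\[\psi_l^2 - 2\psi_l' \geq -C L^{-1} \text{ on } (-\infty,1], \qquad \psi_l^2 - 2\psi_l' \geq 8L^{-2} \text{ on } [1,\infty),\]
where $C$ depends only on $\zeta$. The maps $h_l = h + \psi_l(\rho) \, p$ satisfy
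\[|h_l|^2 \geq |h|^2 + \psi_l(\rho)^2, \quad \tn{dh_l} \leq \tn{dh} + \psi_l'(\rho), \quad \langle h_l,\eta \rangle = \langle h,\eta \rangle.\]
Put $A = \{\rho \leq 1\}$ and $B = \{\rho \leq L\}$. Proposition \ref{localized} yields $F \neq 0$ with
\[\mathcal{Q}_h(F) \leq C L^{-1} \int_A F^2 - 8L^{-2} \int_{M \setminus A} F^2.\]
It remains to choose $L > C/\varepsilon$.
\end{proof}

\begin{lemma}
\label{flux}
Every smooth map $h: M \to \R^n$ with compact support satisfies
\[\int_{\partial M} \langle h,\eta \rangle \leq \int_M \tn{dh}.\]
\end{lemma}

\begin{proof}
For $t>0$, apply Proposition \ref{almost.null} to $th$ with $\varepsilon = t^2$, and call the resulting function $F_t$. Let $D$ be a compact, connected Lipschitz domain containing a neighborhood of $A$ in $M$. Since $R \geq 0$ and $H \geq 0$,
\[4\int_D |\nabla F_t|^2 + 2t \int_{\partial M} \langle h,\eta \rangle F_t^2 - 2t \int_M \tn{dh} \, F_t^2 < t^2 \int_D F_t^2.\]
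In particular, $F_t$ is not identically zero on $D$, and we normalize it by $\int_D F_t^2 = 1$. The trace inequality gives $\int_D |\nabla F_t|^2 = O(t)$. Along a sequence $t \to 0$, the functions $F_t$ therefore converge in $H^1(D)$ to a non-zero constant. Now drop the first term, divide by $t$, and take the limit.
\end{proof}

\begin{corollary}
There are measurable vector fields $X_e$ on $M$, depending linearly on $e \in \R^n$, such that $|X_e| \leq |e|$ and
\begin{equation}
\label{weak}
\int_M \langle X_e,\nabla \zeta \rangle = \int_{\partial M} \langle e,\eta \rangle \, \zeta
\end{equation}
for all compactly supported $\zeta \in W^{1,1}(M)$.
\end{corollary}

\begin{proof}
Consider the space of integrable $\R^n$-valued one-forms on $M$, with the norm $\int_M \tn{\cdot}$. By Lemma \ref{flux}, applied to $\pm h$, the functional $dh \mapsto \int_{\partial M} \langle h,\eta \rangle$ is well defined on a subspace and has norm at most $1$. We extend it by the Hahn-Banach theorem. The extension is represented by a measurable $\R^n$-valued one-form $\omega$ whose pointwise operator norm is at most $1$. Let $X_e$ be dual to $\langle \omega,e \rangle$. Taking $h = \zeta e$ gives (\ref{weak}) for smooth $\zeta$, and the general case follows by approximation.
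\end{proof}

\begin{proposition}
\label{gradient}
Let $e$ be a unit vector with $\langle e,v \rangle \geq 0$ for all $v \in \mathcal{C}$. In the interior of $M$, the field $X_e$ has length $1$ and is locally the gradient of a harmonic function. Moreover, $R=0$.
\end{proposition}

\begin{proof}
Using (\ref{weak}) with $\zeta = F^2$, we obtain
\[\mathcal{Q}_e(F) = \int_M \big ( |2\nabla F + F X_e|^2 + (R + 1 - |X_e|^2) \, F^2 \big ) + 2\int_{\partial M} H F^2.\]
All terms on the right are nonnegative. Let $D$ be any compact, connected Lipschitz domain containing the set $A$ of Proposition \ref{almost.null}. That proposition gives functions $F_l$ with $\int_D F_l^2 = 1$ and $\mathcal{Q}_e(F_l) \to 0$. Taking absolute values, we may assume that $F_l \geq 0$. These functions are bounded in $H^1(D)$. A weak limit $F \geq 0$ satisfies $\int_D F^2 = 1$, and
\[2\nabla F = -F X_e, \qquad (R + 1 - |X_e|^2) \, F^2 = 0\]
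almost everywhere on $D$. It follows that $|\nabla \log(F+\delta)| \leq \frac{1}{2}$ for every $\delta>0$. Letting $\delta \to 0$, we see that $F$ is positive and locally Lipschitz in the interior of $D$. There we have $R=0$, $|X_e|=1$, and $X_e = -2 \nabla \log F$. By (\ref{weak}), $\log F$ is weakly harmonic, hence smooth. Since $D$ can be taken arbitrarily large, the assertion follows.
\end{proof}

Let $\mathcal{V} = \mathcal{C}^\perp$ if $\mathcal{C}$ is a line, and $\mathcal{V} = \R^n$ otherwise. Note that $\mathcal{V}$ contains every $N_i$. If $e \in \mathcal{V}$ is a unit vector, then Proposition \ref{gradient} applies to $e$ or to $-e$. By polarization, $e \mapsto X_e$ embeds $\mathcal{V}$ isometrically into the tangent space at each interior point.

\begin{lemma}
The metric $g$ is flat. The fields $X_e$, $e \in \mathcal{V}$, extend smoothly to $M$ and are part of a parallel isometric trivialization of $TM$. At each regular point of $\Sigma_j$, we have $\nu_j = X_{\eta_j}$.
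\end{lemma}

\begin{proof}
An orthonormal basis of $\mathcal{V}$ gives orthonormal one-forms $\omega_a$ in the interior of $M$, which are closed and coclosed. If $\mathcal{V} = \R^n$, their local primitives are Euclidean coordinates.

Otherwise, let $\omega_n$ complete $\omega_1,\hdots,\omega_{n-1}$ to a positively oriented orthonormal coframe, and write $d\omega_n = \sum_{a<b} \beta_{ab} \, \omega_a \wedge \omega_b$. For $a<n$, the vector field dual to $\omega_a$ has divergence $\beta_{an}$, so $\beta_{an}=0$. The local primitives of $\omega_1,\hdots,\omega_{n-1}$ thus define Riemannian submersions to $\R^{n-1}$ with geodesic fibers. O'Neill's formulas give $R = -\frac{1}{2} \sum_{a<b} \beta_{ab}^2$. Since $R=0$, the form $\omega_n$ is closed, and we again have Euclidean coordinates.

In both cases the coframe is parallel. It extends smoothly to the boundary by parallel transport along the flow of an outward vector field. Now (\ref{weak}) gives $\langle X_e,\nu_j \rangle = \langle e,\eta_j \rangle$ at regular points, for $e \in \mathcal{V}$. Taking $e = \eta_j$ proves the last claim.
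\end{proof}

We can now finish the proof of Theorem \ref{general} (i). Integrating the parallel coframe on the universal cover gives a locally isometric map $U: \tilde{M} \to \R^n$, which sends $\nu_j$ to $\eta_j$ at regular points. In the coordinates $U$ near a boundary point, $\tilde{M}$ is the region below the graph of a minimum of finitely many smooth functions. This minimum is semiconcave. Its Hessian vanishes almost everywhere, since the normal is locally constant at regular points. Hence it is concave, and $\tilde{M}$ is locally isometric to a convex subset of $\R^n$.

By completeness, any two points of $\tilde{M}$ are joined by a shortest path. The map $U$ sends this path to a straight segment of the same length. So $U$ is an isometry onto a closed convex set $\Omega'$. As regular points are dense in the boundary, $\Omega'$ is an intersection of half-spaces with normals among the $N_i$. Every $N_i$ occurs: otherwise $f(\partial M)$ would miss the relative interior of a face of $\Omega$, and $f$ would have degree $0$. In particular, the recession cone of $\Omega'$ is $\mathcal{C}$.

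The deck transformations preserve the coframe, so they act on $\Omega'$ by translations. If one of them were non-trivial, then $\mathcal{C}$ would be a line and $M$ would be compact. This is impossible, since $f$ is surjective. Therefore $M$ is isometric to $\Omega'$. Taking $f = \mathrm{id}$ gives Theorem \ref{main} (i).

\section{Polyhedra with a two-dimensional recession cone}

The following notation is used in this section and the next. Let $V$ be the span of $\mathcal{C}$ and $W = V^\perp$. We write $x = y+z$ with $y \in V$ and $z \in W$, and put $I_0 = \{i \in I: N_i \in W\}$. Fix $v_0$ in the relative interior of $\mathcal{C}$. Then $\langle N_i,v_0 \rangle < 0$ for all $i \notin I_0$. Consequently, the orthogonal projection of $\Omega$ to $W$ is
\[K = W \cap \bigcap_{i \in I_0} \{u_i \leq 0\}.\]
This set is compact by the Minkowski-Weyl theorem. For the rest of this section, we assume that $d=2$.

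\begin{lemma}
\label{unroll}
Outside a bounded set, $\Omega$ has coordinates $(s,z,t) \in S \times [t_0,\infty)$, with $t_0>0$, in which the Euclidean metric is
\[(1+t \kappa(s))^2 \, ds^2 + |dz|^2 + dt^2.\]
Here $S$ is either $(\R/2\pi\mathbb{Z}) \times K$, or a compact convex polytope in $\R \times W$ with the origin in its interior. The function $\kappa \geq 0$ is smooth and not identically zero. Over a neighborhood of the support of $\kappa$, the set $S$ is a product with $K$.
\end{lemma}

\begin{proof}
If $\mathcal{C}=V$, then $\Omega = V \times K$, and we use polar coordinates with radius $1+t$. Otherwise, $\mathcal{C}$ is a sector with angle in $(0,\pi]$. Let $v_\pm$ be the unit vectors along its boundary rays, and let $m_\pm \in V$ be the outward unit normals of these rays. Let $I_\pm$ consist of those $i$ for which the $V$-component of $N_i$ is a positive multiple of $m_\pm$. For each choice of sign, we have $\langle N_i,v_\pm \rangle < 0$ if $i \notin I_0 \cup I_\pm$. Both sets $I_\pm$ are non-empty, since $v_\pm$ lies on the boundary of $\mathcal{C}$.

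Choose a unit speed convex curve $\gamma: \R \to V$ whose outward normal $v(s)$ turns from $v_-$ to $v_+$ through $\mathcal{C}$, and whose curvature $\kappa$ is supported in $[-1,1]$. For $\pm s \geq 1$, we then have $v(s) = v_\pm$ and $\gamma'(s) = \pm m_\pm$. Translating $\gamma$ by a large multiple of $v_0$, we arrange that $u_i < 0$ on $\gamma([-1,1]) + K$ for all $i \notin I_0$. Let $\Gamma \subset V$ be the convex region bounded by $\gamma$. The formula
\[x = \gamma(s) + t \, v(s) + z, \qquad t>0,\]
defines coordinates on the complement of $\Gamma \times W$, and the Euclidean metric has the stated form. The recession cone of $\Gamma$ is the polar cone of $\mathcal{C}$ in $V$, which meets $\mathcal{C}$ only at $0$. Hence the part of $\Omega$ within any fixed distance of $\Gamma \times W$ is bounded.

Let $S$ be the set of all $(s,z) \in \R \times K$ such that, for both signs,
\[u_i(\gamma(\pm 1) + z) + (\pm s - 1) \, \langle N_i,m_\pm \rangle \leq 0 \quad \text{for all } i \in I_\pm.\]
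This is a compact convex polytope. The displayed inequality is strict when $\pm s \leq 1$, and its left hand side equals $u_i(x)$ when $\pm s \geq 1$. For $|s| \leq 1$ and $z \in K$, all $u_i$ with $i \notin I_0$ are negative. On $S \cap \{\pm s \geq 1\}$, the functions $u_i$ with $i \notin I_0 \cup I_\pm$ tend to $-\infty$ uniformly as $t \to \infty$. Choose $t_0$ so that they are negative for $t \geq t_0$. For such $t$, we have $x \in \Omega$ if and only if $(s,z) \in S$.
\end{proof}

For any smooth function $a(t) \geq 0$, consider the metric
\begin{equation}
\label{family}
(1+a(t) \kappa(s))^2 \, ds^2 + |dz|^2 + dt^2
\end{equation}
on $S \times [t_0,\infty)$. Near each point, it is either independent of $a$ or a Riemannian product with $K$. So the faces are totally geodesic, the inner products of their normals do not depend on $a$, and $\partial_\nu t = 0$ on each face.

\begin{proof}[Proof of Theorem \ref{general} (ii)]
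Suppose that the assertion fails. By (\ref{distance}), there are a smooth proper function $\rho \geq 1$ with $|\nabla \rho| \leq 1$ and a constant $c > \frac{n-1}{n}$ such that $R \geq c \rho^{-2}$ outside a compact set. Put
\[\phi = -\frac{1}{n} \log \rho, \qquad \tilde{g} = e^{2\phi} g, \qquad \tau = \frac{n}{n-1} \, \rho^{\frac{n-1}{n}}.\]
Then $|d\tau|_{\tilde{g}} \leq 1$, and $\tilde{g}$ has the same angles as $g$. For compactly supported $F$, let
\[\mathcal{E}(F) = \int_M (4 \, |dF|_{\tilde{g}}^2 + \tilde{R} F^2) \, d\mathrm{vol}_{\tilde{g}} + 2\int_{\partial M} \tilde{H} F^2 \, d\sigma_{\tilde{g}}.\]
Write $G = e^{\frac{n-2}{2} \phi} F$. The conformal change formulas and an integration by parts give
\[\mathcal{E}(F) = \int_M \big ( |2\nabla G + G \nabla \phi|^2 + (R - (n-1) |\nabla \phi|^2) \, G^2 \big ) + 2\int_{\partial M} H G^2,\]
where the right hand side refers to $g$. Define $\mu>0$ by
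\[1+3\mu^2 = \Big ( c - \frac{n-1}{n^2} \Big ) \, \frac{n^2}{(n-1)^2}.\]
If $\tau_0$ is large and $F$ is supported in $\{\tau > \tau_0-1\}$, it follows that
\begin{equation}
\label{hardy}
\mathcal{E}(F) \geq (1+3\mu^2) \int \tau^{-2} F^2 \, d\mathrm{vol}_{\tilde{g}}.
\end{equation}
The same computation applies on any covering space of this region.

Let $M_\infty = f^{-1}(\{t>t_0\})$. By composing with $f$, we regard $s,z,t$ as functions on $M_\infty$. Take $\tau_0$ so large that $\{\tau \geq \tau_0-1\} \subset M_\infty$. Put $\tau_1 = e^{2\pi/\mu} \tau_0$ and $M' = \{\tau_0-1 < \tau < \tau_1+1\}$. On the interval $(\tau_0,\tau_1)$, the function
\[\psi(\tau) = -\frac{1}{\tau} \, \Big ( 1 + \mu \cot \Big ( \frac{\mu}{2} \log \frac{\tau}{\tau_0} \Big ) \Big )\]
solves $2\psi' = \psi^2 + (1+\mu^2) \tau^{-2}$ and increases from $-\infty$ to $\infty$. Let $\tau_*$ be its zero, and define $\varepsilon>0$ by $2\varepsilon^2 = \mu^2 (\tau_1+1)^{-2}$. For large $l$, the truncations satisfy
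\[\psi_l^2 - 2\psi_l' \geq -(1+\mu^2) \tau^{-2} - \varepsilon^2.\]

We now relabel the faces. Identify $\R \times W \times \R$ with $\R^n$, and let $E_1,E_n$ be the unit vectors of the first and last factors. On $\Sigma_j \cap M_\infty$, let $\eta_j$ be the vector $N_{i(j)}$, expressed in the orthonormal frame of the coordinates $(s,z,t)$ at the image point under $f$. This change preserves inner products, so $\eta$ is a labelling. By the proof of Lemma \ref{unroll}, $\eta_j$ is the outward normal of a face of $S \times \R$ containing $(s,z,t)$. It is locally constant and orthogonal to $E_n$.

Both $\tau-\tau_*$ and $t-t_0-1$ are negative on the frontier of $M_\infty$ in $M$, and positive outside a compact subset of $M$. The linear homotopy between them therefore shows that the map $(s,z,\tau-\tau_*): M' \to S \times \R$ has degree $\pm \deg f$ over the origin.

\textit{Case 1:} $S$ is a polytope. The map $\xi = (s,z,\tau-\tau_*)$ shows that $\eta$ is essential on $M'$. We apply Proposition \ref{localized} to $(M',\tilde{g})$ with
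\[B = \{\tau_0 \leq \tau \leq \tau_1\}, \qquad p = \operatorname{sign}(\tau-\tau_*) \, E_n, \qquad h_l = \psi_l(\tau) \, E_n,\]
and with $a = \tilde{R} - (1+2\mu^2) \tau^{-2}$ and $b = \tilde{H}$. The resulting function violates (\ref{hardy}).

\textit{Case 2:} $S = (\R/2\pi\mathbb{Z}) \times K$. Now the labels lie in $W$. Pull back the covering $\R \to \R/2\pi\mathbb{Z}$ to $M'$, so that $s$ becomes real-valued. Lifting a smooth approximation of the circle-valued function, we get a smooth function $\sigma$ on the covering space with $|\sigma - s| \leq 1$ and $|d\sigma|_{\tilde{g}} \leq \Lambda$, for some constant $\Lambda>0$. The map $\xi = (\sigma,z,\tau-\tau_*)$ has compact zero set and degree $\pm \deg f$, so the lifted labelling is essential.

Let $\chi(\sigma) = \varepsilon \tan \frac{\varepsilon \sigma}{2\Lambda}$ for $|\sigma| < \pi\Lambda/\varepsilon$. Its truncations satisfy $\chi_l^2 - 2\Lambda \chi_l' \geq -\varepsilon^2$. Put
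\[B = \{|\sigma| \leq \pi\Lambda/\varepsilon, \ \tau_0 \leq \tau \leq \tau_1\}, \qquad h_l = \chi_l(\sigma) \, E_1 + \psi_l(\tau) \, E_n,\]
and let $p$ be the unit vector in the direction of $\sigma E_1 + (\tau-\tau_*) E_n$. The functions $\sigma \chi_l(\sigma)$ and $(\tau-\tau_*) \psi_l(\tau)$ are nonnegative for large $l$, and near each point outside $B$ one of them tends uniformly to infinity. So Proposition \ref{localized} applies with the same $a$ and $b$ as in Case 1. This again contradicts (\ref{hardy}).
\end{proof}

The next result supplies the remaining half of Theorem \ref{main} (ii).

\begin{proposition}
There is an admissible metric on $\Omega$ which satisfies the Matching Angle Hypothesis, has $R>0$, and has $r^2 R \to \frac{n-1}{n}$ as $r \to \infty$.
\end{proposition}

\begin{proof}
Let $a$ be smooth and concave, equal to $t$ for $t \leq t_0+1$, and constant for large $t$. Let $g_1$ be the metric (\ref{family}), extended to $\Omega$ by the Euclidean metric. Its scalar curvature $R_1 = -2a''\kappa/(1+a\kappa)$ is nonnegative, has compact support, and is positive on some closed ball $O$ in the interior of $\Omega$. Derivatives below refer to $g_1$.

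Let $\zeta(t) \in [0,1]$ be a smooth function which equals $1$ near $t_0$ and vanishes for $t \geq t_0+1$. Put $\rho = \zeta \, |x|^2 + (1-\zeta) \, t$, and extend $\rho$ by $|x|^2$ to all of $\Omega$. On the $i$-th face, $\partial_\nu \rho = 2c_i \zeta \geq 0$. Where $\zeta=0$, we have $d\rho = dt$. So the critical points of $\rho$ form a compact subset of the interior. After a perturbation there, they are finite in number. After composing $\rho$ with a compactly supported diffeomorphism of the interior, they all lie in the interior of $O$. Now $|\nabla \rho| \geq \delta > 0$ outside $O$, and $\Delta \rho$ has compact support.

Let $\alpha = \frac{n-2}{2(n-1)}$. Choose a function $\Phi>0$ on the range of $\rho$, with $\Phi'>0$, by prescribing $-\Phi''/\Phi'$. We require this ratio to be positive, to exceed $\delta^{-2} \sup |\Delta \rho|$ on $\rho(\operatorname{supp} \Delta \rho)$, and to equal $(1-\alpha)/t$ for large $t$. Then $\Delta (\Phi \circ \rho) < 0$ outside $O$. For small $\varepsilon>0$, the function $u = 1 + \varepsilon \, \Phi \circ \rho$ satisfies
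\[-\frac{4(n-1)}{n-2} \, \Delta u + R_1 u > 0, \qquad \partial_\nu u \geq 0.\]
Hence $g = u^{\frac{4}{n-2}} g_1$ is complete, with $R>0$, $H \geq 0$, and matching angles. For large $t$, we have $u = C_1 t^\alpha + C_2$ with $C_1>0$. Therefore
\[R \sim \frac{4(n-1)}{n-2} \, \alpha(1-\alpha) \, u^{-\frac{4}{n-2}} t^{-2} = \frac{n}{n-1} \, u^{-\frac{4}{n-2}} t^{-2}\]
and
\[r \sim \int^t u^{\frac{2}{n-2}} \sim \frac{n-1}{n} \, t \, u^{\frac{2}{n-2}}.\]
This gives the asserted limit.
\end{proof}

\section{Metrics of uniformly positive scalar curvature}

In this section, we assume that $d \geq 3$ and prove Theorem \ref{main} (iii). The construction depends on a large parameter $L$. Positive constants $c,C$ do not depend on $L$.

\begin{lemma}
\label{retraction}
There is a smooth map $P: \R^n \to \R^n$, bounded together with each of its derivatives, which maps every hyperplane $\{u_i=0\}$ into itself. For large $L$, there is a diffeomorphism $\R^n \to \{|y|<L\}$ which preserves the sign of each $u_i$.
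\end{lemma}

\begin{proof}
For $J \subset I$, the affine map $(u_i)_{i \in J}$ has closed image. So there is an $\varepsilon>0$ with the following property: if $|u_i| \leq \varepsilon$ at some point for all $i \in J$, then these functions have a common zero $x_J$. For all other $J$, put $x_J=0$. Choose a smooth function $\chi$ supported in $[-\varepsilon,\varepsilon]$ with $\chi(0)=1$, and define
\[P = \sum_{J \subset I} x_J \prod_{i \in J} \chi(u_i) \prod_{i \notin J} (1-\chi(u_i)).\]
The coefficients add up to $1$. On $\{u_i=0\}$, only sets $J$ containing $i$ contribute. This proves the first statement.

The vector field $x - P(x)$ is tangent to each hyperplane $\{u_i=0\}$. The derivative of $|y|$ along it is at least $|y|-C$. On $\{|y| \geq L/4\}$, rescale the field so that this derivative is $1$. The rescaled field has at most linear growth, so its flow identifies $\{|y| \geq L/4\}$ with $\{|y|=L/4\} \times [L/4,\infty)$. It remains to compress the second factor to $[L/4,L)$, keeping $[L/4,L/2]$ fixed.
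\end{proof}

It therefore suffices to construct the metric on $\Omega_L = \Omega \cap \{|y|<L\}$. We identify $\{|y|<L\}$ with the graph of $-L \log(1-L^{-2}|y|^2)$ in $\R^n \times \R$, and denote the induced complete metric by $g_0$. The graph is the product of $W$ with a convex hypersurface of revolution. Its unit normal is
\[\mathbf{n} = \Big ( ay,\frac{|y|^2-L^2}{|y|^2+L^2} \Big ), \qquad \text{where } a = \frac{2L}{|y|^2+L^2} \in [L^{-1},2L^{-1}].\]
Its second fundamental form $A$, and each covariant derivative of $A$, is $O(L^{-1})$. At least $d-1$ of the principal curvatures equal $a$. Since $d \geq 3$, the scalar curvature satisfies $R_0 \geq 2L^{-2}$.

Let $\ell_i = \langle N_i,y \rangle$, so that $\langle N_i,\mathbf{n} \rangle = a\ell_i$. Then
\begin{equation}
\label{linear}
g_0^{-1}(du_i,du_j) = \langle N_i,N_j \rangle - a^2 \ell_i \ell_j, \qquad D_{g_0}^2 u_i = D_{g_0}^2 \ell_i = -a \ell_i \, A.
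\end{equation}
Since $z$ is bounded on $\Omega$, the function $\ell_i$ is bounded above on $\Omega$ and bounded on the $i$-th face. It vanishes identically if $i \in I_0$. Thus the function
\[G = \sum_{i \notin I_0} e^{\ell_i}\]
and each of its Euclidean derivatives are bounded on $\Omega$. Moreover, there is a constant $c_*>0$ such that $G \geq c_*$ on each face with $i \notin I_0$.

\begin{lemma}
\label{angles}
For large $L$, there is a metric $g_1$ on $\Omega_L$ with the following properties:
\begin{itemize}
\item $g_1-g_0$ is $O(L^{-2})$ in $C^2$ with respect to $g_0$.
\item The Matching Angle Hypothesis holds.
\item $R_1 \geq 2L^{-2} - CL^{-2} G$ on $\Omega_L$, and $H_1 \geq -CL^{-2} G$ on each face.
\item The unit normals satisfy $\nu_i = N_i$ for $i \in I_0$, and $\nu_i = N_i + O(L^{-1})$ for $i \notin I_0$, as vectors in $\R^{n+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth function with $\zeta=0$ on $(-\infty,c_*/2]$ and $\zeta=1$ on $[c_*,\infty)$. Put $q = \zeta(G) \, (P(x)-z)$. This map and its derivatives are bounded on $\Omega$. On the $i$-th face, we have $\langle N_i,P(x)-z \rangle = \ell_i$, and either $\ell_i=0$ or $\zeta(G)=1$. Hence $\langle N_i,q \rangle = \ell_i$ there. The vector field
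\[Z = \frac{a \, (q - \langle q,\mathbf{n} \rangle \, \mathbf{n})}{1 - a \, \langle q,\mathbf{n} \rangle}\]
is tangent to the graph, is $O(L^{-1})$ in $C^2$, and satisfies $du_i(Z) = a\ell_i$ on the $i$-th face. Define $g_1$ by
\[g_1^{-1} = g_0^{-1} + Z \otimes Z.\]
The first property is clear. By (\ref{linear}), $g_1^{-1}(du_i,du_j) = \langle N_i,N_j \rangle$ wherever $u_i=u_j=0$, including the case $i=j$. This proves the second property. It also gives $\nu_i = N_i + a\ell_i \, (Z-\mathbf{n})$, which proves the fourth.

By (\ref{linear}), the second fundamental form of the $i$-th face with respect to $g_0$ is $O(L^{-2})$, and it vanishes for $i \in I_0$. Since $g_1=g_0$ on $\{G < c_*/2\}$, the third property follows from the first.
\end{proof}

We remove the remaining errors by a conformal change. The function $(\ell_i^2+|\ell_i|) \, e^{\ell_i}$ is bounded on $\Omega$. Hence (\ref{linear}) gives $\Delta_{g_0} e^{\ell_i} = |N_i^V|^2 e^{\ell_i} + O(L^{-2})$, where $N_i^V$ is the $V$-component of $N_i$. For a small $\delta>0$ which does not depend on $L$, the function $B = (1-\delta |z|^2) \, G$ therefore satisfies
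\[\Delta_{g_0} B \geq cG - CL^{-2}.\]
It is bounded in $C^2$, uniformly in $L$. On a face with $i \in I_0$, we have $\partial_{\nu_i} B = -2\delta c_i G$. We now put
\[\phi = -L^{-\frac{3}{2}} B - L^{-\frac{5}{4}} \langle v_0,y \rangle, \qquad g = e^{2\phi} g_1.\]
The function $\phi$ is bounded on $\Omega_L$, so $g$ is complete. The Hessian of $\langle v_0,y \rangle$ with respect to $g_0$ is $O(L^{-1})$. It follows that
\[|d\phi|_{g_1} \leq CL^{-\frac{5}{4}}, \qquad -\Delta_{g_1} \phi \geq cL^{-\frac{3}{2}} G - CL^{-\frac{9}{4}}.\]
For large $L$, Lemma \ref{angles} gives
\begin{align*}
e^{2\phi} R &= R_1 - 2(n-1) \, \Delta_{g_1} \phi - (n-1)(n-2) \, |d\phi|_{g_1}^2 \\
&\geq 2L^{-2} + (cL^{-\frac{3}{2}} - CL^{-2}) \, G - CL^{-\frac{9}{4}} \geq L^{-2}.
\end{align*}
On the $i$-th face, $e^\phi H = H_1 + (n-1) \, \partial_{\nu_i} \phi$. If $i \in I_0$, this is at least $(cL^{-\frac{3}{2}} - CL^{-2}) \, G$. If $i \notin I_0$, it is at least $cL^{-\frac{5}{4}} - CL^{-\frac{3}{2}}$, because $\langle N_i,v_0 \rangle < 0$. So $H \geq 0$ for large $L$. We pull $g$ back to $\Omega$ by the diffeomorphism of Lemma \ref{retraction}, and rescale it to achieve $R \geq 1$. All parts of Theorem \ref{main} are now proved.

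\begin{remark}
\label{infinite}
Theorem \ref{main} (i) does not extend to locally finite intersections of half-spaces. Let $\gamma(s)$ be the piecewise linear function which agrees with $(s+2)^{4/3}$ at the nonnegative integers. On $(k,k+1)$,
\[s \gamma'(s) \leq \tfrac{4}{3} (k+1)(k+3)^{\frac{1}{3}} \leq \tfrac{4}{3} (k+2)^{\frac{4}{3}} \leq \tfrac{4}{3} \gamma(s).\]
The recession cone of the convex set $\{x_n \geq \gamma(\max_{a<n} |x_a|)\}$ is a ray. Let $w = x_1^2 + \hdots + x_{n-1}^2 + \frac{4}{3} x_n^2$. The inequality above says that $\partial_\nu w \leq 0$ on each face. Since $\Delta w \geq \frac{20}{3}$ and $|\nabla w|^2 \leq \frac{16}{3} w$, we have $\Delta (w^{-1/8}) < 0$. Thus $(1+w^{-1/8})^{\frac{4}{n-2}} g_{\mathrm{eucl}}$ is a complete metric on this set with $R>0$, $H \geq 0$, and matching angles.
\end{remark}

\appendix

\section{A variant of a smoothing construction of Bi}

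The following proposition adapts \cite{Bi}, Section 2, and \cite{Wang-Xie}, Section 3, which build on \cite{Brendle},\cite{Brendle-Wang}. The contraction of the labels in the first step goes back to Wang, Xie, and Yu (see \cite{WXY3}). We include a proof because we need the statement with a potential.

\begin{proposition}
\label{smoothing}
Let $(M,g)$ be a compact polyhedral manifold with an essential labelling $\eta$, and suppose that $\mathcal{Q}_h$ is positive definite. Then there are a compact domain $M' \subset M$ with smooth boundary and a smooth map $\eta': \partial M' \to S^{n-1}$ of non-zero degree such that the form $\mathcal{Q}_h$ of $(M',\eta')$ is positive definite.
\end{proposition}

\begin{proof}
We may assume that $J$ is finite and $\xi$ is smooth. Put $p = \xi/|\xi|$ near $\partial M$. Near $\Sigma_j$, we extend $\eta_j$ smoothly and set $\nu_j = \nabla w_j/|\nabla w_j|$. A partition of unity gives a vector field $Y$ with $dw_j(Y)>0$ on each $\Sigma_j$. For unit vectors $e,e'$ which are not antipodal, let $\Gamma(e,e',t)$, $t \in [0,1]$, be the shortest spherical geodesic from $e$ to $e'$.

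\textit{Step 1: We may assume that all labels equal $p$ near the corner points.} For each three-element set $T \subset J$, let $r_T = (\sum_{j \in T} w_j^2)^{1/2}$. Near a zero of $r_T$ in $M$, these three functions are part of a coordinate system. Sobolev extension and Hardy's inequality in $\R^3$ give $\int_M r_T^{-2} F^2 \leq C \, \|F\|_{H^1}^2$. Applying the divergence theorem to $(r_T+\delta)^{-1} F^2 \, Y$ and letting $\delta \to 0$, we deduce that
\begin{equation}
\label{trace.hardy}
\int_{\partial M} r_T^{-1} F^2 \leq C \, \|F\|_{H^1}^2.
\end{equation}
Let $\zeta: \R \to [0,1]$ be smooth, with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. For small $\varepsilon>0$, put $\chi = \prod_T \zeta(\log r_T/\log \varepsilon)$, and replace $\eta_j$ by $\Gamma(p,\eta_j,\chi)$.

In polar coordinates about $p$, one sees that $\Gamma(p,\cdot,t)$ is a $1$-Lipschitz map of the open hemisphere centered at $p$ into itself. So the new maps form an essential labelling. The boundary integrand changes only where $\chi<1$, and there by at most
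\[C \, (1+|\nabla \chi|) \leq \frac{C}{|\log \varepsilon|} \sum_T r_T^{-1}.\]
By (\ref{trace.hardy}) and coercivity, $\mathcal{Q}_h$ stays positive definite for small $\varepsilon$. We fix such an $\varepsilon$.

\textit{Step 2: Rounding the boundary.} Let $\Phi$ be a smooth convex function with $\Phi=0$ on $(-\infty,-1]$, $\Phi'>0$ on $(-1,\infty)$, and $\Phi(0)=1$. For large $\lambda$, let
\[M_\lambda = \Big \{ \sum_j \Phi(\lambda w_j) \leq 1 \Big \} \subset M.\]
Call $j$ active at a point if $w_j \geq -1/\lambda$ there, and let $O_\lambda \subset M$ be the set where at least two indices are active. Outside $O_\lambda$, the sets $M_\lambda$ and $M$ coincide.

Where the sum equals $1$, one of its terms is at least $1/|J|$. So the vector $\mathcal{N} = \sum_j \Phi'(\lambda w_j) \nabla w_j$ satisfies $\langle \mathcal{N},Y \rangle \geq c$ and $|\mathcal{N}| \leq C$ there, uniformly in $\lambda$. Hence $\partial M_\lambda$ is smooth, with normal $\nu = \mathcal{N}/|\mathcal{N}|$. In flow coordinates for $Y$, the hypersurfaces $\partial M_\lambda$ are uniformly Lipschitz graphs converging to $\partial M$. The sets $O_\lambda$ shrink to the set of edge and corner points, so the areas of $\partial M_\lambda \cap O_\lambda$ and $\partial M \cap O_\lambda$ tend to $0$.

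Up to a bounded error, the second fundamental form $A$ of $\partial M_\lambda$ is the restriction of the nonnegative tensor
\[\lambda \, |\mathcal{N}|^{-1} \sum_j \Phi''(\lambda w_j) \, dw_j \otimes dw_j.\]
Consequently, its operator norm satisfies $|A| \leq H+C \leq C\lambda$.

We define $\eta_\lambda: \partial M_\lambda \to S^{n-1}$ as follows. In a fixed small neighborhood of the corner points, put $\eta_\lambda = p$. Elsewhere, at most two indices are active when $\lambda$ is large. If only $j$ is active, put $\eta_\lambda = \eta_j$. If $j$ and $k$ are active, then $\nu = \Gamma(\nu_j,\nu_k,t)$ for a smooth function $t$ with values in $[0,1]$, and we put $\eta_\lambda = \Gamma(\eta_j,\eta_k,t)$. These definitions fit together smoothly. Since $\langle \eta_\lambda,p \rangle > 0$, the degree of $\eta_\lambda$ equals the degree of $\xi$.

In the last case, let $\alpha$ be the angle between $\nu_j$ and $\nu_k$, and let $\beta$ be the angle between $\eta_j$ and $\eta_k$. By transversality, $\alpha$ stays away from $0$ and $\pi$, and there is an edge point of $\Sigma_j \cap \Sigma_k$ within distance $C/\lambda$. Thus $\beta \leq \alpha + C/\lambda$. Differentiating the formula for $\nu$ gives $\alpha \, |dt| \leq |A|+C$. Differentiating the formula for $\eta_\lambda$ then gives
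\[\tn{d\eta_\lambda} \leq \beta \, |dt| + C \leq H+C.\]
In the other two cases, $d\eta_\lambda$ is bounded and $H \geq -C$. So the boundary integrand of $(M_\lambda,\eta_\lambda)$ is bounded below uniformly in $\lambda$. Outside $O_\lambda$, it agrees with that of $(M,\eta)$.

\textit{Step 3: Positivity.} Suppose that, along a sequence $\lambda \to \infty$, there are functions $F_\lambda$ with $\int_{M_\lambda} F_\lambda^2 = 1$ and $\mathcal{Q}_h(F_\lambda) \leq 0$ on $(M_\lambda,\eta_\lambda)$. The trace and extension theorems hold on $M_\lambda$ with uniform constants. Hence the $F_\lambda$ extend to a bounded sequence in $H^1(M)$, and their traces on $\partial M_\lambda$ and $\partial M$ are bounded in $L^{\frac{2(n-1)}{n-2}}$. By H\"older's inequality, the integrals of $F_\lambda^2$ over $\partial M_\lambda \cap O_\lambda$ and $\partial M \cap O_\lambda$ tend to $0$. A weak subsequential limit $F$ therefore satisfies $\int_M F^2 = 1$ and $\mathcal{Q}_h(F) \leq 0$ on $(M,\eta)$, which is impossible. So $(M_\lambda,\eta_\lambda)$ has the required properties for large $\lambda$.
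\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCH}
C.~B\"ar, S.~Brendle, T.-K.~A.~Chow, and B.~Hanke, \textit{Rigidity results for initial data sets satisfying the dominant energy condition,} arXiv:2304.04145

\bibitem{Bi}
Y.~Bi, \textit{Dihedral rigidity for convex polytopes by smooth approximation,} arXiv:2608.06320

\bibitem{Brendle}
S.~Brendle, \textit{Scalar curvature rigidity of convex polytopes,} Invent. Math. 235, 669--708 (2024)

\bibitem{Brendle-Wang}
S.~Brendle and Y.~Wang, \textit{On Gromov's rigidity theorem for polytopes with acute angles,} arXiv:2308.08000

\bibitem{Cecchini-Zeidler}
S.~Cecchini and R.~Zeidler, \textit{Scalar and mean curvature comparison via the Dirac operator,} Geom. Topol. 28, 1167--1212 (2024)

\bibitem{Chai-Wan}
X.~Chai and X.~Wan, \textit{Scalar curvature rigidity of parabolic convex polytopes in hyperbolic space,} arXiv:2312.16022

\bibitem{Chen}
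S.~Chen, \textit{Optimal decay constant for complete manifolds of positive scalar curvature with quadratic decay,} arXiv:2508.04173

\bibitem{Gromov1}
M.~Gromov, \textit{Dirac and Plateau billiards in domains with corners,} Cent. Eur. J. Math. 12, 1109--1156 (2014)

\bibitem{Gromov2}
M.~Gromov, \textit{Metric inequalities with scalar curvature,} Geom. Funct. Anal. 28, 645--726 (2018)

\bibitem{Gromov3}
M.~Gromov, \textit{Four lectures on scalar curvature,} arXiv:1908.10612

\bibitem{Gromov-Lawson}
M.~Gromov and H.~B.~Lawson, Jr., \textit{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds,} Publ. Math. IH\'ES 58, 83--196 (1983)

\bibitem{Li1}
C.~Li, \textit{A polyhedron comparison theorem for $3$-manifolds with positive scalar curvature,} Invent. Math. 219, 1--37 (2020)

\bibitem{Li2}
C.~Li, \textit{The dihedral rigidity conjecture for $n$-prisms,} arXiv:1907.03855

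\bibitem{Lott}
J.~Lott, \textit{Index theory for scalar curvature on manifolds with boundary,} Proc. Amer. Math. Soc. 149, 4451--4459 (2021)

\bibitem{Rosenberg-Stolz}
J.~Rosenberg and S.~Stolz, \textit{Manifolds of positive scalar curvature,} Algebraic topology and its applications, MSRI Publ. 27, 241--267, Springer, 1994

\bibitem{Strang}
G.~Strang, \textit{Maximal flow through a domain,} Math. Programming 26, 123--143 (1983)

\bibitem{WWXZ}
G.~Wang, J.~Wang, Z.~Xie, and B.~Zhu, \textit{Scalar-mean rigidity theorem and Llarull's theorem for nonspin manifolds,} arXiv:2609.15907

\bibitem{Wang-Xie}
J.~Wang and Z.~Xie, \textit{Dihedral rigidity and $2$-systolic inequality without spin,} arXiv:2612.29971

\bibitem{WXY}
J.~Wang, Z.~Xie, and G.~Yu, \textit{On Gromov's dihedral extremality and rigidity conjectures,} arXiv:2112.01510

\bibitem{WXY3}
J.~Wang, Z.~Xie, and G.~Yu, \textit{Gromov's dihedral rigidity conjecture in dimension three,} arXiv:2606.30130

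\bibitem{Wang-Zhu}
Z.~Wang and J.~Zhu, \textit{Uniform positive scalar curvature from supercritical quadratic decay,} arXiv:2610.05933

\bibitem{Zhu}
J.~Zhu, \textit{Rigidity results for complete manifolds with nonnegative scalar curvature,} J. Differential Geom. 125, 623--644 (2023)

\end{thebibliography}

\end{document}
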